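# A maximum principle for the energy ratio: uniqueness and non-degeneracy for the nuclear nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Lewin–Rota Nodari theorem on the ground state of the nuclear nonlinear Schrödinger equation, in every dimension and for all parameters. Regard the energies of two radial solutions as functions of the height of the solution. One pointwise inequality shows that the logarithm of their ratio has no positive interior maximum, and uniqueness follows. The linearization of this argument gives non-degeneracy. Neither step uses shooting, continuation, or a count of zeros or intersections.

## 1. Introduction

Let $n\ge1$ and $a,b>0$. We consider classical solutions on $\mathbb R^n$ of

$$
N(\varphi):=-\nabla\cdot\Big(\frac{\nabla\varphi}{1-|\varphi|^2}\Big)+\frac{|\nabla\varphi|^2}{(1-|\varphi|^2)^2}\,\varphi-a|\varphi|^2\varphi+b\varphi=0. \tag{1}
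$$

The equation is invariant under translations and multiplication by a constant phase. Requiring $\varphi>0$ fixes the phase. At a real solution, the linearization of $N$ has the form $\eta_1+i\eta_2\mapsto L_1\eta_1+iL_2\eta_2$. The operators $L_1,L_2$ act in $L^2(\mathbb R^n)$ with domain $H^2(\mathbb R^n)$.

**Theorem** (Lewin and Rota Nodari [1, Theorem 2]).

1. *If $a\le 2b$, then (1) has no solution $0<\varphi<1$ that belongs to $L^2$ or tends to $0$ at infinity.*
2. *If $a>2b$, then up to translation (1) has exactly one solution $0<\varphi<1$ tending to $0$ at infinity. It is radial, strictly decreasing, and non-degenerate:*

$$
\ker L_1=\operatorname{span}\{\partial_1\varphi,\dots,\partial_n\varphi\},\qquad \ker L_2=\operatorname{span}\{\varphi\}.
$$

### Earlier proofs

The substitution $\varphi=\sin u$, found in [1], turns (1) into $\Delta u+f(u)=0$. Symmetry then follows from [3], and existence was known [16, 17]. The difficulty is radial uniqueness and non-degeneracy.

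The proof in [1], and its general form in [2], use the shooting method of Coffman, Kwong and McLeod [4, 5, 6]. This is the simplest earlier route to the full theorem that I know. See [7] for an exposition, [8] for a related general theorem, and [9, Appendix A] for a recent use. Its steps are:

- partition all initial heights into three sets, and show that two are open, using an oscillation argument;
- count the zeros of the linearized solution by continuation in the initial height;
- analyse the roots of $sf'(s)-\lambda f(s)$ for every $\lambda>1$;
- show that the linearized solution diverges, using a Wronskian with a tuned parameter;
- classify the trajectories near a ground state, and conclude by connectedness.

A second route is the separation method of Peletier and Serrin [10], developed in [11, 12, 13, 14]. As noted in [1], the theorem of Serrin and Tang [13] gives uniqueness here for $n\ge3$. As noted in [2], its proof does not seem to give non-degeneracy. The Pohozaev method of Shioji and Watanabe [15] is designed for a single power nonlinearity.

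### What is new

The theorem is known, and the contribution is its proof. To my knowledge, two arguments are new:

- the maximum principle for the ratio of energies, which reduces uniqueness to one second-derivative test (Section 4);
- its linearization (11), a first-order system with positive coefficients that gives non-degeneracy directly (Section 5).

Both rest on one inequality, Lemma 2, and together they replace all five steps above. Apart from signs, the only structural property of $f$ that we need is visible from the factorization (4).

The use of height as the independent variable comes from [10]. The quantity in Lemma 2 is, up to a factor, the Erbe–Tang functional [11], whose sign is also central in [12, 13]. We prove that lemma from scratch.

Besides textbook ODE theory and elliptic regularity, we quote only the following result, which [1] also quotes.

**Symmetry theorem** (Gidas, Ni and Nirenberg [3, Theorem 2]). *Let $n\ge2$ and $f\in C^2(\mathbb R)$, with $f(0)=0$ and $f'(0)<0$. Every positive $C^2$ solution of $\Delta u+f(u)=0$ on $\mathbb R^n$ that tends to $0$ at infinity is radial about some point, with $u'(r)<0$ for $r>0$.*

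## 2. Preliminaries

Set

$$
f(s)=\sin s\cos s\,(a\sin^2s-b),\qquad F(s)=\int_0^sf=\tfrac14\sin^2s\,(a\sin^2s-2b).
$$

For every $C^2$ function $0<u<\pi/2$, direct differentiation gives

$$
N(\sin u)=-\frac{\Delta u+f(u)}{\cos u}. \tag{2}
$$

We therefore study *ground states*, meaning solutions of

$$
\Delta u+f(u)=0,\qquad 0<u<\pi/2,\qquad u(x)\to0\ \text{ as }|x|\to\infty. \tag{3}
$$

They are smooth. The last condition is automatic if $\varphi=\sin u\in L^2$. Indeed, $u$ and $\Delta u$ are bounded, so $u$ is Lipschitz, and $u\le\frac\pi2\varphi$ is square integrable.

When $a>2b$, put $\alpha=\arcsin\sqrt{b/a}$ and $\beta=\arcsin\sqrt{2b/a}$. On $(0,\pi/2)$, the functions $f$ and $F$ each change sign once, from negative to positive, at $\alpha$ and $\beta$ respectively. Moreover,

$$
\theta(s):=\frac{F(s)}{sf(s)}=\frac{\tan s}{4s}\Big(1+\frac{b}{b-a\sin^2s}\Big)
\quad\text{increases on }(0,\alpha)\text{ and on }(\beta,\tfrac\pi2), \tag{4}
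$$

because both factors are positive and increasing on each interval. Note that $\theta(0+)=\frac12$.

Until Section 6 we assume $n\ge2$, and we write $m=n-1$ and $c=(n-2)/2$. By the symmetry theorem, we may translate any ground state so that it is radial and strictly decreasing. Define

$$
y=u(0),\qquad p=-u',\qquad E=\frac{p^2}2+F(u),\qquad W=\frac{rE}{p}.
$$

The equation gives

$$
p'=f(u)-\frac mr\,p,\qquad E'=-\frac mr\,p^2,\qquad p'(0)=\frac{f(y)}n. \tag{5}
$$

**Lemma 1.** *If a ground state exists, then $a>2b$. Every ground state satisfies $y>\beta$ and $E>0$. As $r\to0$, we have $W\to nF(y)/f(y)$. As $r\to\infty$, we have $E\to0$, $W\to0$ and $p/u\to\sqrt b$.*

*Proof.* Since $E$ decreases and $F(u)\to0$, the function $p$ has a limit at infinity. This limit is $0$ because $u$ is bounded. Thus $E$ decreases strictly to $0$. In particular $F(y)=E(0)>0$, which forces $a>2b$ and $y>\beta$. The limit of $W$ at $r=0$ follows from (5).

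For large $r$ we have $f(u)<0$, so $p$ is decreasing and

$$
0<E(r)=\int_r^\infty\frac{m\,p(t)^2}{t}\,dt\le\frac{m\,p(r)u(r)}r.
$$

Hence $0<W\le mu\to0$, and

$$
0<\Big(\frac pu\Big)^2+\frac{2F(u)}{u^2}\le\frac{2m}r\cdot\frac pu.
$$

Since $2F(u)/u^2\to-b$, the ratio $p/u$ is bounded and tends to $\sqrt b$. ∎

This proves part 1 of the Theorem for $n\ge2$. It also shows that $u$, $p$ and $p'$ decay exponentially.

## 3. The key inequality

Regard $r,p,E,W$ as functions of the height $s=u(r)\in(0,y)$, and write a dot for $d/ds$. By (5),

$$
\dot r=-\frac1p,\qquad \dot p=\frac mr-\frac fp,\qquad \dot E=\frac{mp}r. \tag{6}
$$

Consequently

$$
\dot W=-\frac E{p^2}+m-\frac{rE}{p^2}\Big(\frac mr-\frac fp\Big)=m+\frac{fW-nE}{p^2}.
$$

Substituting $E=p^2/2+F$, we obtain

$$
\boxed{\ \frac{\dot E}{E}=\frac mW,\qquad \dot W=c+\frac D{p^2},\qquad\text{where }D:=fW-nF.\ } \tag{7}
$$

**Lemma 2.** *Every ground state satisfies $D>0$ on $(0,y)$.*

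*Proof.* On $[\alpha,\beta]$ this is clear, since $W>0$, $f\ge0\ge F$, and $f,F$ do not vanish together. Away from $\alpha$, set

$$
H=\frac Df=W-\frac{nF}f,\qquad k=\frac{nF}f-cs=s\,(n\theta-c).
$$

Lemma 1 gives $H(0+)=H(y-)=0$, and (7) gives

$$
\dot H=\frac{fH}{p^2}-\dot k. \tag{8}
$$

By (4), $k/s$ increases on each of $(0,\alpha)$ and $(\beta,y)$. In particular, $\dot k\ge k/s$ there.

*The interval $(0,\alpha)$.* Here $f<0$ and $\dot k\ge k/s\ge n/2-c=1$. Suppose $D(s_0)\le0$, that is, $H(s_0)\ge0$. Since $H(0+)=0$, the function $H$ attains its maximum over $(0,s_0]$. At that point $H\ge0$ and $\dot H\ge0$, contradicting (8).

*The interval $(\beta,y)$.* Here $f>0$. Suppose $D$ has a first zero $s_0\in(\beta,y)$. Then $\dot W>c$ on $(0,s_0)$ and $W(0+)=0$, so

$$
k(s_0)=W(s_0)-cs_0>0.
$$

It follows that $\dot k\ge k/s>0$ on $[s_0,y)$. Since $H(s_0)=H(y-)=0$, the function $H$ attains its minimum over $[s_0,y)$. At that point $H\le0$ and $\dot H\ge0$, again contradicting (8). ∎

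## 4. Uniqueness

A radial solution is determined by its value at the origin. Suppose, then, that $u_1,u_2$ are radial ground states with $y_1>y_2$. Compare them at equal heights through

$$
Q(s)=\log\frac{E_1(s)}{E_2(s)},\qquad 0<s\le y_2.
$$

By (7), $\dot Q=m(1/W_1-1/W_2)$.

*As $s\to0$*, Lemma 1 gives $p_1/p_2\to1$. By (6) and l'Hôpital's rule,

$$
\lim\frac{r_1}{r_2}=\lim\frac{p_2}{p_1}=1,\qquad \lim\frac{E_1}{E_2}=\lim\frac{p_1r_2}{p_2r_1}=1.
$$

So $Q(0+)=0$.

*At $s=y_2$*, we have $E_1>F=E_2$. Lemmas 2 and 1 also give $W_1>nF/f=W_2$. So $Q$ is positive and strictly decreasing near $y_2$.

Therefore $Q$ has a positive maximum at a point of $(0,y_2)$. At that point $\dot Q=0$, so $W_1=W_2=:W$ and hence $D_1=D_2=:D$. Also $E_1>E_2$, so $p_1>p_2$. By (7) and Lemma 2,

$$
\ddot Q=\frac m{W^2}\big(\dot W_2-\dot W_1\big)=\frac{mD}{W^2}\Big(\frac1{p_2^2}-\frac1{p_1^2}\Big)>0.
$$

This is impossible at a maximum. Hence the ground state is unique up to translation. ∎

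## 5. Non-degeneracy

Let $u$ be a radial ground state and put $L=\Delta+f'(u)$. Elements of $\ker L$ are smooth and lie in $H^2$. All our operators are real, so it suffices to consider real functions.

### 5.1. Radial functions

**Lemma 3.** *The only radial function in $\ker L$ is $0$.*

*Proof.* Let $v\ne0$ be such a function. By ODE uniqueness $v(0)\ne0$, so we may assume $v(0)=1$. We work in the variable $r$ and put

$$
\xi=\frac vp,\qquad \omega=p'v-pv'=-p^2\xi'.
$$

Differentiating (5) gives $Lp=mp/r^2$. Together with $Lv=0$, this yields

$$
(r^m\omega)'=mr^{m-2}p^2\xi. \tag{9}
$$

Let $g=r(1-E/p^2)$. From (5),

$$
(r^mE)'=-mr^{m-2}p^2g,\qquad
g'-\frac E{p^2}=n-\frac{2nE}{p^2}+\frac{2f(u)W}{p^2}=\frac{2D}{p^2}. \tag{10}
$$

Now set

$$
Z=\frac\omega E,\qquad M=r^m(E\xi+g\omega).
$$

The function $Z$ is the linearized version of $Q$: it is the first variation of $\log E$ at fixed height. By (5) and (9),

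$$
Z'=\frac1E\Big(\frac{mp^2\xi}{r^2}-\frac{m\omega}r\Big)+\frac{mp^2\omega}{rE^2}
=\frac{mp^2}{r^2E^2}\,(E\xi+g\omega).
$$

In $M'$, the terms $(r^mE)'\xi$ and $(r^m\omega)'g$ cancel by (9) and (10). What remains is $r^m(E\xi'+g'\omega)=r^m\omega\,(g'-E/p^2)$. Thus

$$
\boxed{\ Z'=\frac{m}{r^mW^2}\,M,\qquad M'=\frac{2r^mED}{p^2}\,Z.\ } \tag{11}
$$

Both coefficients are positive, by Lemmas 1 and 2.

Since $E(0)>0$, the function $Z$ is smooth up to $r=0$, with $Z(0)=p'(0)/E(0)>0$. As $W$ is bounded near $0$, we get $M=r^mW^2Z'/m\to0$ as $r\to0$. As long as $Z>0$, the function $M$ increases and is therefore positive, so $Z$ increases too. Hence $Z$ and $M$ are positive and increasing on all of $(0,\infty)$.

For large $r$ we have $F(u)<0$, so $0<E<p^2$ and $0<g<r$. Therefore

$$
0<\frac{M(1)}r\le\frac{M(r)}r\le r^m\big(|pv|+|p'v|+|pv'|\big).
$$

The functions $p,p',v,v'$ belong to $L^2(r^m\,dr)$, so the right side is integrable at infinity. But $1/r$ is not, a contradiction. ∎

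### 5.2. The full kernels

We use the following standard fact. Let $\Omega$ be $\mathbb R^n$ or a half-space, and let $A\ge1$ and $V$ be smooth and bounded.

**(P)** *If $-\nabla\cdot(A\nabla\psi)+V\psi=0$ and $\psi>0$ in $\Omega$, then every solution $w\in H_0^1(\Omega)$ of the same equation is a multiple of $\psi$.*

Indeed, for $\eta\in C_c^\infty(\Omega)$, testing the equation for $\psi$ with $\eta^2/\psi$ gives

$$
\int_\Omega \big(A|\nabla\eta|^2+V\eta^2\big)=\int_\Omega A\psi^2\,|\nabla(\eta/\psi)|^2.
$$

Let $\eta\to w$ in $H^1$. The left side tends to $0$, so $\nabla(w/\psi)=0$ by Fatou's lemma.

**The kernel of $L_1$.** Differentiating (3) and using the exponential decay shows that $\partial_ju\in\ker L$. Conversely, let $v\in\ker L$. The Hessian of $u$ at $0$ is $-\frac{f(y)}nI$, which is invertible. After subtracting a linear combination of the $\partial_ju$, we may thus assume $\nabla v(0)=0$.

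For a unit vector $e$, the function

$$
w(x)=v(x)-v\big(x-2(x\cdot e)e\big)
$$

solves $Lw=0$ and belongs to $H^1_0(\{x\cdot e>0\})$. In this half-space $-\partial_eu$ is a positive solution, so $w=\lambda\,\partial_eu$ there by (P). Comparing gradients at $0$ gives $\lambda=0$. Thus $v$ is invariant under all reflections fixing the origin. It is therefore radial, and it vanishes by Lemma 3.

We have shown that $\ker L=\operatorname{span}\{\partial_ju\}$. Linearizing (2) at the solution $u$ gives

$$
L_1(v\cos u)=-\frac{Lv}{\cos u}.
$$

Since $\cos u\ge\cos y>0$ and $\partial_j\varphi=\cos u\,\partial_ju$, it follows that $\ker L_1=\operatorname{span}\{\partial_j\varphi\}$.

**The kernel of $L_2$.** We have

$$
L_2\eta=-\nabla\cdot\Big(\frac{\nabla\eta}{1-\varphi^2}\Big)+\Big(\frac{|\nabla\varphi|^2}{(1-\varphi^2)^2}-a\varphi^2+b\Big)\eta.
$$

Equation (1) says that $L_2\varphi=0$. Since $\varphi>0$, (P) gives $\ker L_2=\operatorname{span}\{\varphi\}$. ∎

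## 6. Dimension one, and existence

### Dimension one

Here $E=u'^2/2+F(u)$ is constant, and $u\to0$ forces $E=0$. At a maximum point of $u$ we get $F(u)=0$. Hence $a>2b$ and $\max u=\beta$, which determines $u$ up to translation. Conversely, for $a>2b$, the function

$$
u(x)=\arctan\frac{\tan\beta}{\cosh(\sqrt b\,x)}
$$

satisfies $E\equiv0$ and is a ground state, even and strictly decreasing in $|x|$.

If $v\in\ker L$, the Wronskian of $v$ and $u'$ is constant and integrable, hence zero. So $\ker L=\operatorname{span}\{u'\}$. The kernels of $L_1$ and $L_2$ follow as in Section 5.2.

### Existence for $n\ge2$ and $a>2b$

This part is quoted in [1] from [17]. For completeness we include a version of the classical argument of [16]. Nothing above depends on it.

Since $f$ is globally Lipschitz, the radial solution $u_y$ of $\Delta u+f(u)=0$ with $u_y(0)=y$ is global and depends continuously on $y$ in $C^1_{\rm loc}$. Its energy $E_y$ is non-increasing and $F$ is bounded, so $|u_y'|\le C$ with $C$ independent of $y$. For $0<y<\pi/2$ we have:

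$$
\text{if }u_y>0\text{ and }E_y\ge0\text{ on }[0,T],\text{ then }u_y'<0\text{ on }(0,T]. \tag{12}
$$

Indeed, $y\ge\beta$, so $u_y''(0)<0$. At a first positive zero of $u_y'$ we would have $f(u_y)=-u_y''\le0$, and therefore $E_y=F(u_y)<0$.

Let $\mathcal A$ be the set of $y\in(0,\pi/2)$ such that, for some $T$, we have $u_y>0$ on $[0,T]$ and $E_y(T)<0$. Let $\mathcal B$ be the set of $y\in(0,\pi/2)$ such that $u_y$ takes a negative value. Both sets are open, and $\mathcal A\supset(0,\beta)$. They are disjoint because $E_y\ge0$ at a zero of $u_y$.

Fix $R$ with $mC\pi/(2R)<F(\pi/2)$. Since $u_{\pi/2}\equiv\pi/2$, we have $E_y(R)>mC\pi/(2R)$ for $y$ close to $\pi/2$. Such a $y$ is not in $\mathcal A$. Otherwise, with $T>R$ the first zero of $E_y$, (12) would give

$$
E_y(R)=\int_R^T\frac mr\,|u_y'|^2\,dr\le\frac{mC}R\cdot\frac\pi2.
$$

By connectedness, some $y\in(0,\pi/2)$ lies in neither set. For this $y$ we have $u_y\ge0$, and in fact $u_y>0$, since a zero would be a double zero. Hence $E_y\ge0$ everywhere, and by (12), $u_y$ decreases to a limit $\ell\in[0,\pi/2)$.

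Since $E_y$ converges, $u_y'\to0$. The equation then gives $f(\ell)=0$, while $F(\ell)=\lim E_y\ge0$. So $\ell=0$, and $u_y$ is a ground state. This completes the proof of the Theorem. ∎

## 7. Two by-products

**Growth of the linearized solution.** Let $n\ge2$, and let $v$ be the radial solution of $Lv=0$ with $v(0)=1$. It is also stated in [1, Theorem 6] that $v,v'\to-\infty$ exponentially. This follows from (11), because the positivity and monotonicity of $Z$ and $M$ did not use $v\in L^2$.

Indeed, $\omega>0$, so $\xi$ decreases and $r^mE\xi\le r^mE\,|\xi(1)|\to0$. Hence for large $r$,

$$
-r^np^2\xi'=r^n\omega\ge r^mg\omega\ge\tfrac12M(1).
$$

Since $p=e^{-\sqrt b\,r+o(r)}$, integration gives $v=p\xi\le-e^{\sqrt b\,r+o(r)}$. The same bound for $v'$ follows from $(r^mv')'=-r^mf'(u)v$ and $f'(u)\to-b$.

**Other nonlinearities.** For $n\ge2$, consider radial decreasing ground states with values in $(0,\gamma)$, where $\gamma\le\infty$. Our proofs of uniqueness and of $\ker L=\operatorname{span}\{\partial_ju\}$ used only these properties:

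- $f\in C^1[0,\gamma)$ is smooth on $(0,\gamma)$, with $f(0)=0>f'(0)$;
- $f$ and $F$ each have exactly one zero in $(0,\gamma)$, at $\alpha$ and $\beta$ respectively, where they change sign;
- $F/(sf)$ is non-decreasing on $(0,\alpha)$ and on $(\beta,\gamma)$.

They hold for $f(s)=s^q-s$ with $q>1$, since

$$
\frac{F(s)}{sf(s)}=\frac1{q+1}+\frac{q-1}{2(q+1)}\cdot\frac1{1-s^{q-1}}.
$$

The same argument therefore proves Kwong's uniqueness theorem in $\mathbb R^n$ [5], together with non-degeneracy.

## References

[1] M. Lewin, S. Rota Nodari, *Uniqueness and non-degeneracy for a nuclear nonlinear Schrödinger equation*, NoDEA 22 (2015), 673–698. Theorem numbers refer to arXiv:1405.1165.

[2] M. Lewin, S. Rota Nodari, *The double-power nonlinear Schrödinger equation and its generalizations: uniqueness, non-degeneracy and applications*, Calc. Var. PDE 59 (2020), 197; arXiv:2006.02809.

[3] B. Gidas, W.-M. Ni, L. Nirenberg, *Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$*, Adv. Math. Suppl. Stud. 7A (1981), 369–402.

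[4] C. V. Coffman, *Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions*, Arch. Rational Mech. Anal. 46 (1972), 81–95.

[5] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989), 243–266.

[6] K. McLeod, *Uniqueness of positive radial solutions of $\Delta u+f(u)=0$ in $\mathbb R^n$, II*, Trans. Amer. Math. Soc. 339 (1993), 495–505.

[7] R. L. Frank, *Ground states of semi-linear PDEs*, lecture notes, Luminy, 2013.

[8] S. Adachi, M. Shibata, T. Watanabe, *A note on the uniqueness and the non-degeneracy of positive radial solutions for semilinear elliptic problems and its application*, Acta Math. Sci. 38 (2018), 1121–1142.

[9] N. Fukaya, M. Hayashi, *Instability theory of stationary solutions for nonlinear Schrödinger equations*, arXiv:2610.39830.

[10] L. A. Peletier, J. Serrin, *Uniqueness of positive solutions of semilinear equations in $\mathbb R^n$*, Arch. Rational Mech. Anal. 81 (1983), 181–197.

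[11] L. Erbe, M. Tang, *Uniqueness theorems for positive radial solutions of quasilinear elliptic equations in a ball*, J. Differential Equations 138 (1997), 351–379.

[12] P. Pucci, J. Serrin, *Uniqueness of ground states for quasilinear elliptic operators*, Indiana Univ. Math. J. 47 (1998), 501–528.

[13] J. Serrin, M. Tang, *Uniqueness of ground states for quasilinear elliptic equations*, Indiana Univ. Math. J. 49 (2000), 897–923.

[14] J. Jang, *Uniqueness of positive radial solutions of $\Delta u+f(u)=0$ in $\mathbb R^N$, $N\ge2$*, Nonlinear Anal. 73 (2010), 2189–2198.

[15] N. Shioji, K. Watanabe, *A generalized Pohožaev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$*, J. Differential Equations 255 (2013), 4448–4475.

[16] H. Berestycki, P.-L. Lions, L. A. Peletier, *An ODE approach to the existence of positive solutions for semilinear problems in $\mathbb R^N$*, Indiana Univ. Math. J. 30 (1981), 141–157.

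[17] M. J. Esteban, S. Rota Nodari, *Symmetric ground states for a stationary relativistic mean-field model for nucleons in the nonrelativistic limit*, Rev. Math. Phys. 24 (2012), 1250025.
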